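\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\hL}{\widehat{L}}

\begin{document}
\title[A short derivation for matrix product ensembles]{A short derivation of the genus expansions and loop equations for antisymmetrised and Hermitised matrix product ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dartois and Rahman recently expressed the mixed cumulants of the Hermitised and antisymmetrised matrix product ensembles as sums over ribbon graphs and constellations, and derived loop equations in the case of one square Ginibre factor. We give a shorter, self-contained proof of these results. The loop equations were originally obtained by expanding second and third order derivatives term by term. We obtain them from a first order integration by parts that replaces a Wishart factor by an operator on trace polynomials. The argument treats both ensembles at once and yields, in operator form, a loop equation for any number of rectangular factors.
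\end{abstract}
\maketitle

\section{Introduction}\label{s1}
The theory of random matrix products began with limit theorems for long products, such as that of Furstenberg and Kesten \cite{FK60}. Much recent work concerns products of a few Gaussian factors, whose eigenvalue statistics can be computed at finite matrix size; see \cite{AI15}. A Hermitian and an antisymmetric product of this kind were studied in \cite{FIL18} and \cite{FILZ19}, in connection with Muttalib--Borodin ensembles and Harish-Chandra integrals. Dartois and Rahman \cite{DR26} then found genus expansions for their cumulants and, in the first non-trivial case, loop equations. Our aim is to prove these results more simply. We begin by recalling the ensembles.

\begin{definition}\label{def1}
Let $m,N_0,\ldots,N_m$ be positive integers and write $[m]=\{1,\ldots,m\}$. For $i\in[m]$, let $X_i$ be independent $N_{i-1}\times N_i$ Ginibre matrices: their entries are independent centred Gaussians with $\mean{|(X_i)_{ab}|^2}=v_i:=(N_{i-1}N_i)^{-1/2}$. Put
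\[
Y=X_1\cdots X_m,\qquad B=Y^\dagger AY .
\]
\begin{enumerate}
\item In the \emph{Hermitised} ensemble $B=\mathcal H_m$, the $X_i$ are complex and $A=H$ is an independent GUE matrix with $\mean{H_{ab}H_{cd}}=N_0^{-1}\chi_{a=d}\chi_{b=c}$. Here $\chi$ denotes an indicator function. We set $\eta=0$.
\item In the \emph{antisymmetrised} ensemble $B=\mathcal J_m$, the $X_i$ are real, $N_0$ is even, and $A=J$ is a fixed real matrix with $J^T=-J$ and $J^2=-I$. We set $\eta=1$.
\end{enumerate}
For $m=1$, these are the Hermitised and antisymmetrised \emph{Laguerre} ensembles.
\end{definition}

\subsection{Related literature}
To our knowledge, the only earlier derivation of the loop equations of these ensembles is that of \cite{DR26}, which also appears in the thesis \cite{Rah22}. It extends the method of Dartois and Forrester \cite{DF20} for a product of two complex Ginibre matrices, where mixed traces are eliminated by means of total derivatives of higher order. For $\mathcal H_1$, a third order derivative is expanded into fifteen kinds of terms, and auxiliary identities remove an average containing $\Tr H$. For each ensemble, the resulting terms are summed one at a time into generating functions, and an induction leads to the connected correlators.

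The tools that we use instead have precedents. Lemma~\ref{lem2} is a variant of the Stein--Haff identity for Wishart matrices \cite{Haf79}. Hillier and Kan \cite{HK24} computed Wishart averages of matrix powers times traces recursively, and recursions for mixed trace moments are given in \cite{Dei23}. For $\eta=0$, our operator $L_u$ is, up to a shift and normalisation, the Lax operator of Nazarov and Sklyanin \cite{NS13}. Products of such operators describe the removal of a root from a constellation in the work of Fang \cite{Fan16} and of Chapuy and Do\l\k{e}ga \cite{CD22}, and Proposition~\ref{prop3} has the shape of their equations. Related constraints were obtained from commutator calculations in \cite{BN23} and from $\mathcal W$-algebras in \cite{CDO24}. The operator $K$ of \S\ref{s3.2} is familiar from the one-matrix model \cite{ACKM93}, and the calculus of pairings in Section~\ref{s2} is standard \cite{HSS92}, \cite{Red11}. We use no result from these works. What we add is a direct route to the loop equations on which the unwanted mixed traces never have to be eliminated.

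\subsection{Outline and summary of results}
Let $m_{k_1,\ldots,k_n}=\mean{\Tr B^{k_1}\cdots\Tr B^{k_n}}$. The mixed cumulants $c_{k_1,\ldots,k_n}$ are determined by
\begin{equation}\label{momcum}
m_{k_1,\ldots,k_n}=\sum_{\mu\vdash[n]}\ \prod_{b\in\mu}c_{(k_s)_{s\in b}},
\end{equation}
where $\mu$ runs over set partitions. With the formal series $R(x)=\sum_{k\ge0}x^{-k-1}\Tr B^k$, the unconnected correlators are $U_n=\mean{R(x_1)\cdots R(x_n)}$, and the connected correlators $W_n(x_1,\ldots,x_n)$ are the corresponding joint cumulants.

The main result of \cite{DR26} has two parts, and we prove both in full.
\begin{enumerate}
\item For every $m$, the cumulants have terminating genus expansions that enumerate ribbon graphs, equivalently constellations \cite[Props.~1--4]{DR26}. These are Propositions \ref{prop1} and \ref{prop2} below.
\item For $m=1$ and $N_0=N_1=N$, the $U_n$ and $W_n$ satisfy explicit loop equations for every $n\ge1$ \cite[Props.~6, 7, 9, 10]{DR26}. These are Propositions \ref{prop4} and \ref{prop5} below.
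\end{enumerate}
The first part is a Wick expansion, as in \cite{DR26}, although one lemma now serves both ensembles. The change of method is in the second part. By cyclicity, $B$ has the same traces of positive powers as $AQ$, where $Q=YY^\dagger$. Integration by parts replaces a factor $Q$ by an operator $\mathcal L$. A second step trades a factor $A$ for a factor $Q$ and an operator $\mathcal M$. Removing $Q$, then $A$, then $Q$ again gives
\[
\mean{\Tr BF(B)}=\mean{(\tau_{N_0}\mathcal L\mathcal M\mathcal LF)(B)}
\]
for every trace polynomial $F$, every $m$, and all dimensions; here $\tau_{N_0}$ takes the trace. We prove this in Section~\ref{s3}. In Sections \ref{s4} and \ref{s5}, we take $F$ to be a resolvent and read off the explicit equations. Section~\ref{s6} shows that they close order by order in $1/N$, and Appendix~\ref{appA} matches our expressions with those of \cite{DR26}.

Apart from Euler's formula for closed surfaces, we need only the following classical fact.
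\begin{theorem}[Isserlis--Wick \cite{Iss18}]
Let $g_1,\ldots,g_k$ be centred jointly Gaussian variables, real or complex. Then $\mean{g_1\cdots g_k}$ is the sum, over all pairings of $[k]$, of the products of the averages $\mean{g_ag_b}$ of the pairs. Equivalently, $\mean{g_af}=\sum_b\mean{g_ag_b}\mean{\partial f/\partial g_b}$ for polynomials $f$ in $g_1,\ldots,g_k$.
\end{theorem}

\section{Genus expansions for the matrix product ensembles}\label{s2}
Fix positive integers $k_1,\ldots,k_n$ with sum $k$. We derive the constellations first and then interpret them as ribbon graphs.

\subsection{Constellations}
A \emph{pairing} is a fixed-point free involution of $\pm[k]=\{\pm1,\ldots,\pm k\}$. We identify a permutation $\sigma$ of $[k]$ with the pairing $a\leftrightarrow-\sigma(a)$, and write $e$ for the pairing $a\leftrightarrow-a$. Let $\ell(\sigma,\pi)$ be the number of orbits of the group generated by two pairings $\sigma,\pi$. Each orbit splits into two cycles of $\sigma\pi$, which are exchanged by $\pi$. Hence $\ell(\sigma,\pi)=\frac12\#(\sigma\pi)$, where $\#$ counts cycles. If both pairings come from permutations of $[k]$, then in terms of those permutations $\ell(\sigma,\pi)=\#(\pi^{-1}\sigma)$.

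For a $u\times u$ matrix $C$, put
\[
\Tr_\pi C=\sum_{\substack{i:\pm[k]\to[u]\\ i\circ\pi=i}}\ \prod_{a=1}^kC_{i(-a)\,i(a)} .
\]
For $\gamma=(1,\ldots,k_1)(k_1+1,\ldots,k_1+k_2)\cdots(k-k_n+1,\ldots,k)$, this gives $\Tr_\gamma C=\prod_s\Tr C^{k_s}$.

\begin{lemma}\label{lem1}
Let $X$ be a $d\times u$ Ginibre matrix of variance $v$, and let $A$ be a fixed $d\times d$ matrix. Then
\[
\mean{\Tr_\pi(X^\dagger AX)}=v^k\sum_\sigma u^{\ell(\sigma,\pi)}\Tr_\sigma A,
\]
where $\sigma$ runs over all pairings if $X$ is real, and over permutations of $[k]$ if $X$ is complex.
\end{lemma}
\begin{proof}
Expand the $a$-th factor as the sum of $\overline{X_{j(-a)i(-a)}}\,A_{j(-a)j(a)}\,X_{j(a)i(a)}$ over $j(\pm a)\in[d]$. The Gaussian factors average to $v^k\sum_\sigma\chi_{i\circ\sigma=i}\,\chi_{j\circ\sigma=j}$. The sum over $j$ gives $\Tr_\sigma A$, and $u^{\ell(\sigma,\pi)}$ maps $i$ are invariant under both $\sigma$ and $\pi$.
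\end{proof}

\begin{definition}\label{def2}
A \emph{gluing} is a tuple of pairings $\Gamma=(\sigma_0,\ldots,\sigma_m)$ of the following form.
\begin{enumerate}
\item If $\eta=0$, all $\sigma_i$ are permutations of $[k]$, and $\sigma_0$ is a fixed-point free involution of $[k]$. We set $E=(m+\frac12)k$ and $\epsilon(\Gamma)=1$.
\item If $\eta=1$, then $\sigma_0=e$ and the other pairings are arbitrary. We set $E=mk$. Choose one of the two cycles of $\sigma_1e$ in each orbit of $e$ and $\sigma_1$. Set $\epsilon(\Gamma)=0$ if a chosen cycle has odd length, including length one. Otherwise set $\epsilon(\Gamma)=(-1)^{k/2+\rho}$, where $\rho$ is the number of negative entries in the chosen cycles.
\end{enumerate}
Put $\sigma_{m+1}=\gamma$ and $V_i=\ell(\sigma_i,\sigma_{i+1})$ for $0\le i\le m$. The gluing is \emph{connected} if $e,\sigma_0,\ldots,\sigma_{m+1}$ generate a transitive group.
\end{definition}

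\begin{proposition}\label{prop1}
Let $\hat\nu_i=N_i/N_0$ and $\kappa=\hat\nu_1\cdots\hat\nu_{m-1}\sqrt{\hat\nu_m}$. Then
\begin{equation}\label{wick}
m_{k_1,\ldots,k_n}=\kappa^{-k}N_0^{-E}\sum_\Gamma\epsilon(\Gamma)\prod_{i=0}^mN_i^{V_i},
\end{equation}
and $c_{k_1,\ldots,k_n}$ is the same sum restricted to connected gluings.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem1} to $X_m,\ldots,X_1$ in turn. Since $v_1\cdots v_m=\kappa^{-1}N_0^{-m}$, we get
\[
\mean{\Tr_\gamma B}=\kappa^{-k}N_0^{-mk}\sum_{\sigma_1,\ldots,\sigma_m}N_1^{V_1}\cdots N_m^{V_m}\mean{\Tr_{\sigma_1}A}.
\]
The Isserlis--Wick theorem gives $\mean{\Tr_{\sigma_1}H}=N_0^{-k/2}\sum_{\sigma_0}N_0^{V_0}$.

The sum $\Tr_{\sigma_1}J$ factorises over the orbits of $e$ and $\sigma_1$. Along a chosen cycle $(b_1,\ldots,b_d)$ we have $i(-b_s)=i(b_{s+1})$. So its orbit contributes the trace of a word with a letter $J$ for each negative $b_s$ and a letter $J^T=-J$ for each positive $b_s$. This trace is zero for odd $d$. For even $d$ it is $(-1)^{d/2}N_0$, times $-1$ for each positive entry, or equivalently for each negative entry. Hence $\Tr_{\sigma_1}J=\epsilon(\Gamma)N_0^{V_0}$, and \eqref{wick} follows.

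Finally, the orbits of $e,\sigma_0,\ldots,\sigma_{m+1}$ partition the $n$ traces. A gluing amounts to such a partition together with a connected gluing of each block, and its weight is the product of their weights. The connected sums therefore satisfy \eqref{momcum}, which determines the cumulants.
\end{proof}

The connected gluings encode constellations in the sense of \cite{LZ04}. Put $\alpha_i=\sigma_{i+1}^{-1}\sigma_i$ for $0\le i\le m$. For $\eta=0$, the permutations $(\gamma,\alpha_m,\ldots,\alpha_0,\sigma_0)$ of $[k]$ act transitively and have product one. For $\eta=1$, the same holds for $(e,\sigma_{m+1},\alpha_m,\ldots,\alpha_0)$ acting on $\pm[k]$. In both cases $\Gamma$ can be recovered from the tuple.

\subsection{Ribbon graphs}
For each $s\in[n]$, take an oriented polygon with a marked corner whose sides spell the random letters of the word $B^{k_s}$; the letter $J$ receives no side. Give a corner the colour $i$ if the matrix index at that position runs over $[N_i]$. The ribbon graphs of \cite{DR26} are the ways of joining the $2E$ sides in pairs by ribbons that respect the colours, with all ribbons untwisted when $\eta=0$.

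In the $a$-th copy of $B$, label each side $X_i^\dagger$ by $-a$ and the other sides by $a$. The colours allow a side of type $X_i$ or $X_i^\dagger$ to be joined only to a side of one of these types, and they force the ribbon to be twisted exactly when the two labels have the same sign. Thus a ribbon graph is the same thing as a gluing: $\sigma_i$ records the ribbons of type $X_i$, and $\sigma_0$ those of type $H$. The two notions of connectedness agree.

The corners of colour $i$ inherit labels in $\pm[k]$ from the adjacent sides. Following a boundary of colour $i$ applies $\sigma_i$ and $\sigma_{i+1}$ alternately to these labels, so there are $V_i$ such boundaries. For $\eta=1$, the words in $J$ and $J^T$ in the last proof are read along the boundaries of colour $0$. Hence $\epsilon(\Gamma)$ is the product of the normalised $J$-weights of \cite{DR26}.

\begin{proposition}\label{prop2}
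Let $h(\Gamma)$ be the Euler genus of a connected ribbon graph $\Gamma$. Then
\[
c_{k_1,\ldots,k_n}=\kappa^{-k}N_0^{2-n}\sum_{h=0}^{E+1-n-m}N_0^{-h}\sum_{\substack{\Gamma\ \mathrm{connected}\\ h(\Gamma)=h}}\epsilon(\Gamma)\,\hat\nu_1^{V_1}\cdots\hat\nu_m^{V_m},
\]
where $1\le V_i\le k$. For $\eta=0$, only even values $h=2g$ occur, and the cumulant vanishes if $k$ is odd. For $\eta=1$, it vanishes if some $k_s$ is odd.
\end{proposition}
\begin{proof}
Capping the boundaries gives a closed connected surface, which is orientable when $\eta=0$. Euler's formula reads $n-E+\sum_iV_i=2-h$, with $h\ge0$, and $h$ is even in the orientable case. Insert this into Proposition~\ref{prop1}. The bound on $h$ follows from $V_i\ge1$, and $V_i\le k$ because every orbit has at least two elements. For the vanishing, note that $\sigma_0$ does not exist when $\eta=0$ and $k$ is odd, and that odd powers of $\mathcal J_m$ are traceless.
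\end{proof}

In particular, when all $N_i$ equal $N$, there are series $W_n^l$ independent of $N$ with
\begin{equation}\label{expansion}
W_n=N^{2-n}\sum_{l\ge0}N^{-l}W_n^l .
\end{equation}

\section{Loop equations for the matrix product ensembles}\label{s3}

\subsection{Loop equations on trace polynomials}\label{s3.1}
Let $\Lambda=\mathbb C[p_1,p_2,\ldots]$ if $\eta=0$. If $\eta=1$, let $\Lambda=\mathbb C[p_2,p_4,\ldots]$ and set $p_j=0$ for odd $j$. For $F\in\Lambda[y]$ and a square matrix $C$, let $F(C)$ be the result of substituting $y\mapsto C$ and $p_j\mapsto\Tr C^j$. When $\eta=1$, the matrix $C$ will always be an antisymmetric matrix times a symmetric one, so its odd powers are indeed traceless.

\begin{definition}\label{def3}
Let $\nabla=(1+\eta)\sum_jjy^{j-1}\partial/\partial p_j$, summed over the generators of $\Lambda$. Given $u$, read $p_0$ as $u$ and define linear operators on $\Lambda[y]$ by setting, for $P\in\Lambda$,
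\begin{gather*}
\tau_u(y^kP)=p_kP,\qquad
\Delta_u(y^kP)=\sum_{a+b=k-1}\big(y^ap_b-\eta(-1)^by^{k-1}\big)P+y^k\nabla P,\\
L_u=y\Delta_u+\tau_u .
\end{gather*}
Here $a,b\ge0$. Finally, let $\delta F=(F-F|_{y=0})/y$, so that $\delta L_u=\Delta_u$.
\end{definition}

The next lemma contains the only differentiation with respect to a Ginibre matrix in this paper.

\begin{lemma}\label{lem2}
Let $X$ be a $d\times u$ Ginibre matrix of variance $v$, complex if $\eta=0$ and real if $\eta=1$. Let $A$ and $Q$ be fixed square matrices of sizes $d$ and $u$, with $A^T=-A$ and $Q^T=Q$ if $\eta=1$. Then, for all $F\in\Lambda[y]$,
\[
\mean{X\,F(X^\dagger AXQ)\,X^\dagger}=v\mean{(L_uF)(AXQX^\dagger)} .
\]
\end{lemma}
\begin{proof}
For a $u\times d$ matrix $G$ of polynomials in $X$ and $\overline X$, put $(DG)_{ac}=\sum_b\partial G_{bc}/\partial\overline{X_{ab}}$. The Isserlis--Wick theorem gives $\mean{XG}=v\mean{DG}$. We compute $D$ one letter at a time. Differentiating only the underlined letter,
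\begin{align*}
D(M\underline{X}^\dagger M')&=(\Tr M)M', & D(M\underline{X}M')&=\eta M^TM',\\
D\big(G\Tr(\underline{X}^\dagger M)\big)&=MG, & D\big(G\Tr(M\underline{X})\big)&=\eta M^TG .
\end{align*}
Write $C=X^\dagger AXQ$ and $\tilde C=AXQX^\dagger$. Then $AXQC^aX^\dagger=\tilde C^{a+1}$, and $\Tr C^j=\Tr\tilde C^j$ for $j\ge1$. If $\eta=1$, we also have $C^TQ=-QC$. Take $F=y^kP$ and $G=C^kX^\dagger P(C)$. The letters of $G$ contribute as follows.
\begin{enumerate}
\item The $X^\dagger$ to the right of $C^k$ gives $\Tr C^k\,P(C)$. This is the term $\tau_uF$.
\item In $C^kX^\dagger=C^b(X^\dagger AXQ)C^aX^\dagger$, with $a+b=k-1$, the bracketed $X^\dagger$ gives $\Tr C^b\,\tilde C^{a+1}P(C)$. The bracketed $X$ gives $\eta(C^bX^TA)^TQC^aX^TP(C)=-\eta(-1)^b\tilde C^kP(C)$.
\item In a factor $\Tr C^j$ of $P(C)$, the letters $X^\dagger$ give $j\tilde C^{j+k}$, and the letters $X$ give $\eta j(QC^{j-1}X^TA)^TC^kX^T=\eta(-1)^jj\tilde C^{j+k}$, each times the remaining factors. As $j$ is even when $\eta=1$, these add up to the term $y^{k+1}\nabla P$.
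\end{enumerate}
The total is $DG=(L_uF)(\tilde C)$.
\end{proof}

\begin{lemma}\label{lem3}
Let $Q=YY^\dagger$ and $\mathcal L=(v_1L_{N_1})\cdots(v_mL_{N_m})$. For every fixed $A$, antisymmetric if $\eta=1$,
\[
\mean{Q\,F(AQ)}=\mean{(\mathcal LF)(AQ)} .
\]
\end{lemma}
\begin{proof}
We use induction on $m$. For $m=0$, we have $Q=I$ and there is nothing to prove. Otherwise write $Q=X_1Q'X_1^\dagger$, $A'=X_1^\dagger AX_1$ and $\mathcal L=v_1L_{N_1}\mathcal L'$. Then $QF(AQ)=X_1\,Q'F(A'Q')\,X_1^\dagger$. Conditionally on $X_1$, the induction hypothesis replaces this by $X_1(\mathcal L'F)(A'Q')X_1^\dagger$. Now condition on $Q'$ and apply Lemma~\ref{lem2}.
\end{proof}

\begin{proposition}\label{prop3}
Let $\mathcal M=N_0^{-1}\Delta_{N_0}$ for $B=\mathcal H_m$, and $\mathcal M=-\delta$ for $B=\mathcal J_m$. For all $F\in\Lambda[y]$,
\begin{equation}\label{master}
\mean{\Tr BF(B)}=\mean{(\tau_{N_0}\mathcal L\mathcal M\mathcal LF)(B)} .
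\end{equation}
\end{proposition}
\begin{proof}
We first claim that, for $G\in\Lambda[y]$,
\begin{equation}\label{middle}
\mean{\Tr A\,G(AQ)}=\mean{\Tr Q\,(\mathcal MG)(AQ)} .
\end{equation}
For $A=J$, this holds because $\Tr J=0$ and $\Tr J(JQ)^k=-\Tr Q(JQ)^{k-1}$ for $k\ge1$. For $A=H$, write $C=HQ$. The left-hand side is the average of $N_0^{-1}\sum_{c,c'}\partial G(C)_{cc'}/\partial H_{cc'}$. For $G=y^kP$, differentiating $C^k$ gives $\sum_{a+b=k-1}\Tr C^b\Tr(QC^a)$, and differentiating a factor $\Tr C^j$ gives $j\Tr(QC^{j+k-1})$, each times the remaining factors. These are the terms of $\Tr Q(\Delta_{N_0}G)(C)$, which proves the claim.

By cyclicity, $\Tr BF(B)=\Tr AQF(AQ)$. Lemma~\ref{lem3}, equation \eqref{middle}, and Lemma~\ref{lem3} again give
\[
\mean{\Tr AQF(AQ)}=\mean{\Tr A(\mathcal LF)(AQ)}=\mean{\Tr Q(\mathcal M\mathcal LF)(AQ)}=\mean{\Tr(\mathcal L\mathcal M\mathcal LF)(AQ)} .
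\]
Since $AQ$ has size $N_0$, this is \eqref{master}.
\end{proof}

Give $y$ degree $1$ and $p_j$ degree $j$. Then $\mathcal L$ preserves degrees and $\mathcal M$ lowers them by one. So \eqref{master} expresses each mixed moment through moments of total degree two less, and it determines them all. For example, if $m=1$ and $N_0=N_1=N$, then $F=y$ gives $\mean{\Tr\mathcal H_1^2}=N+1/N$ and $\mean{\Tr\mathcal J_1^2}=1-N$.

\subsection{Passing to the $U_n$ and $W_n$}\label{s3.2}
From now on, $m=1$ and $N_0=N_1=N$. We drop the subscript $N$ on operators, so $\mathcal L=L/N$, and we evaluate elements of $\Lambda$ at $B$ inside averages. Write $x=x_1$, let primes denote $x$-derivatives, and put
\[
r=r(x)=\frac1{x-y}=\sum_{k\ge0}\frac{y^k}{x^{k+1}},\qquad R=\tau r,\qquad S=xR .
\]
Note that $yr=xr-1$, so $\tau(yr)=S-N$. Summing the definition of $\nabla$ gives
\[
\nabla R(z)=r(z)^2-\eta\,r(-z)^2 .
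\]

To handle the other points, take commuting variables $t_2,\ldots,t_n$ with $t_i^2=0$, and set
\[
Z=\prod_{i=2}^n\big(1+t_iR(x_i)\big),\qquad \theta=\sum_{i=2}^nt_i\nabla R(x_i),\qquad \hD=\Delta+\theta,\qquad \hL=L+y\theta .
\]
Write $\phi[x,z]=(\phi(x)-\phi(z))/(x-z)$ for the divided difference, and $\phi[x,z_1,\ldots,z_d]$ for its iterates. Define operators on Laurent series $\phi$ in $x^{-1}$ by
\[
K_z\phi=\partial_z\big(\phi[x,z]+\eta\,\phi[x,-z]\big),\qquad K=\sum_{i=2}^nt_iK_{x_i},\qquad T\phi=R\phi+K\phi .
\]
The variable $x_i$ only ever occurs in terms divisible by $t_i$. So $K$ acts on the $x$-dependence alone. Like $\partial_x$ and multiplication by $x$, it commutes with $y$, $\tau$, $\hD$ and $\hL$.

\begin{lemma}\label{lem4}
We have $\Delta(FZ)=(\hD F)Z$ and $L(FZ)=(\hL F)Z$, as well as
\begin{gather}
\hD(RF)=R\,\hD F+(\nabla R)F,\qquad \hL(RF)=R\,\hL F+y(\nabla R)F,\label{leibniz}\\
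Kr=\theta r,\qquad \hD r=Tr-\frac{\eta}{x^2-y^2},\qquad \hL r=T(xr)-\frac{\eta y}{x^2-y^2},\qquad \tau\hL r=TS .\label{res}
\end{gather}
\end{lemma}
\begin{proof}
The first four identities hold because $\nabla$ is a derivation and $\nabla Z=\theta Z$. From $r[x,z]=-r(x)r(z)$ we get $K_zr=r\,\nabla R(z)$, that is, $Kr=\theta r$. Summing Definition~\ref{def3} over $k$ gives $\Delta r=Rr-\eta/(x^2-y^2)$, and hence the formula for $\hD r$. Then $\hL r=y\hD r+R$, where $yTr=T(xr-1)=T(xr)-R$. Finally, when $\eta=1$, the map $\tau$ annihilates odd functions of $y$.
\end{proof}

Taking $F=rZ$ in \eqref{master} will produce an identity $\mean{\Omega Z}=0$. Expand
\[
\Omega=\sum_{I\subseteq\{2,\ldots,n\}}t_I\Omega_I,\qquad t_I=\prod_{i\in I}t_i .
\]
Each $\Omega_I$ will be built by linear operations from products $R(\xi_1)\cdots R(\xi_q)$, with every $\xi_a$ equal to $x$ or to some $x_i$ with $i\in I$. For a set $I'\subseteq\{2,\ldots,n\}$, put
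\begin{equation}\label{rule}
\mean{R(\xi_1)\cdots R(\xi_q)}_{I'}=\sum_{\mu\vdash[q]}\ \sum_{\bigsqcup_{b\in\mu}I_b=I'}\ \prod_{b\in\mu}W_{\#b+\#I_b}(\xi_b,x_{I_b}),
\end{equation}
where the sets $I_b$ may be empty, $\xi_b=(\xi_a)_{a\in b}$ and $x_{I_b}=(x_i)_{i\in I_b}$. For $q=0$, this equals $\chi_{I'=\emptyset}$. We extend the notation linearly.

\begin{lemma}\label{lem5}
Let $I^c=\{2,\ldots,n\}\setminus I$. If $\mean{\Omega Z}=0$, then
\begin{equation}\label{UW}
\sum_I\Big\langle\Omega_I\prod_{j\in I^c}R(x_j)\Big\rangle=0\qquad\text{and}\qquad\sum_I\mean{\Omega_I}_{I^c}=0 .
\end{equation}
\end{lemma}
\begin{proof}
The first equation is the coefficient of $t_2\cdots t_n$ in $\mean{\Omega Z}$. In \eqref{momcum}, separate the blocks that contain some $\xi_a$ from those that do not. This gives
\[
\mean{R(\xi_1)\cdots R(\xi_q)Z}=\mean{Z}\sum_{I'}t_{I'}\mean{R(\xi_1)\cdots R(\xi_q)}_{I'} .
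\]
As $\mean Z$ is invertible, the second equation is the same coefficient in $\mean{\Omega Z}/\mean{Z}$.
\end{proof}

The two equations in \eqref{UW} are the loop equations on the $U_n$ and on the $W_n$. It remains to find $\Omega$. Below, $z,w,\zeta$ stand for distinct variables $x_i,x_j,x_h$, and we abbreviate $R_z=R(z)$ and $S_z=S(z)$.

\section{Loop equations for the antisymmetrised Laguerre ensemble}\label{s4}
\begin{proposition}\label{prop4}
For every $n\ge1$, the correlators of $\mathcal J_1$ satisfy \eqref{UW} with
\begin{equation}\label{OmegaJ}
\Omega=N^2(S-N)+(T-x^{-1})TS+\frac1{2x}\big(x^2R''+xR'-R\big).
\end{equation}
Explicitly, $\Omega_I=0$ for $\#I>2$, and
\begin{align*}
\Omega_\emptyset&=xR^3-R^2+N^2xR-N^3+\frac1{2x}\big(x^2R''+xR'-R\big),\\
\Omega_{\{i\}}&=2\,\partial_z\frac{(S-S_z)(2S+S_z-1)}{x^2-z^2},\\
\Omega_{\{i,j\}}&=8\,\partial_z\partial_w\left\{\frac{x^2S}{(x^2-z^2)(x^2-w^2)}+\frac{z^2S_z}{(z^2-x^2)(z^2-w^2)}+\frac{w^2S_w}{(w^2-x^2)(w^2-z^2)}\right\}.
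\end{align*}
\end{proposition}
\begin{proof}
Since $\delta L=\Delta$, equation \eqref{master} with $F=rZ$ says that $\mean{\Omega Z}=0$ for $\Omega=N^2(S-N)+\tau\hL\hD r$. By Lemma~\ref{lem4},
\[
\tau\hL\hD r=T^2S+\tau\big(y(\nabla R)r\big)-\tau\hL\frac{r(x)-r(-x)}{2x}.
\]
Here $R$ is odd in $x$ and $S$ is even, and the definition of $K_z$ becomes
\begin{equation}\label{parity}
K_z\phi=2\partial_z\frac{x(\phi(x)-\phi(z))}{x^2-z^2}\quad(\phi\text{ even}),\qquad
K_z\phi=2\partial_z\frac{x\phi(x)-z\phi(z)}{x^2-z^2}\quad(\phi\text{ odd}).
\end{equation}
Thus $TS$ is odd, and the last term above is $-TS/x$. In the middle term, $\nabla R=4xy/(x^2-y^2)^2$, and only the part even in $y$ contributes. It therefore equals
\[
\tau\frac{4x^2y^2}{(x^2-y^2)^3}=\sum_{k\ge0}\frac{k(k+2)}2\frac{p_k}{x^{k+2}}=\frac1{2x}\big(x^2R''+xR'-R\big).
\]
This proves \eqref{OmegaJ}. The explicit coefficients follow by inserting \eqref{parity} into
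\[
(T-x^{-1})TS=xR^3-R^2+\big\{(R-x^{-1})KS+K(xR^2)\big\}+K^2S,
\]
where the coefficient of $t_it_j$ in $K^2$ is $K_zK_w+K_wK_z$.
\end{proof}

For instance, when $n=1$, the second equation in \eqref{UW} is
\[
x\big(W_3+3W_2W_1+W_1^3\big)-W_2-W_1^2+N^2xW_1-N^3+\frac1{2x}\big(x^2W_1''+xW_1'-W_1\big)=0,
\]
with all arguments equal to $x$.

\section{Loop equations for the Hermitised Laguerre ensemble}\label{s5}
\begin{proposition}\label{prop5}
For every $n\ge1$, the correlators of $\mathcal H_1$ satisfy \eqref{UW} with
\begin{equation}\label{OmegaH}
\Omega=-N^3(S-N)+T(xT^2S)+SS''+\frac x2(xR^2)''+x(KS)''+\frac12K(xS'').
\end{equation}
Explicitly, $\Omega_I=0$ for $\#I>3$, and
\begin{align*}
\Omega_\emptyset&=x^2R^4-N^3xR+N^4+SS''+\frac x2(xR^2)'',\\
\Omega_{\{i\}}&=\partial_z\left\{\frac{3x^2R^3-xzR^2R_z-xzRR_z^2-z^2R_z^3}{x-z}+x\,\partial_x^2S[x,z]+\frac12(xS'')[x,z]\right\},\\
\Omega_{\{i,j\}}&=\partial_z\partial_w\left\{\frac{6S^2-SS_z-SS_w+S_zS_w}{d_x}+\frac{3S_z^2+2SS_z}{d_z}+\frac{3S_w^2+2SS_w}{d_w}\right\},\\
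\Omega_{\{i,j,h\}}&=6\,\partial_z\partial_w\partial_\zeta\,(xS)[x,z,w,\zeta],
\end{align*}
where $d_x=(x-z)(x-w)$, $d_z=(z-x)(z-w)$ and $d_w=(w-x)(w-z)$.
\end{proposition}
\begin{proof}
Equation \eqref{master} with $F=rZ$ says that $\mean{\Omega Z}=0$ for $\Omega=-N^3(S-N)+\tau\hL\hD\hL r$. Now $\nabla R=r^2$, so Lemma~\ref{lem4} gives $\hL r=xRr+K(xr)$ and then
\[
\hD\hL r=T(xTr)+xr^3=xR^2r+xRKr+K(xRr)+K(xKr)+\frac x2r'' .
\]
Apply $\tau\hL$ using \eqref{leibniz}. Either the factor $r$ is replaced by $\tau\hL r=TS$, or a factor $R$ is replaced by $yr^2$ under the trace. Hence
\[
\tau\hL\hD\hL r=T(xT^2S)+\frac x2(TS)''+\tau\Big(y\big\{2xRr^3+xr^2Kr+K(xr^3)\big\}\Big).
\]
From $r^3=\frac12r''$ and $Kr=\theta r$, we get $\tau(yr^3)=\frac12S''$ and $\tau(yr^2Kr)=\frac12(\tau(y\theta r))''=\frac12(KS)''$. Together with $TS=xR^2+KS$, this proves \eqref{OmegaH}.

To expand it, note that $xK\phi-K(x\phi)$ is independent of $x$, so $K(xK\phi)=K^2(x\phi)$. Therefore
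\[
T(xT^2S)=x^2R^4+\big\{SR\,KS+SK(SR)+K(S^2R)\big\}+\big\{SK^2S+K(S\,KS)+K^2(S^2)\big\}+K^3(xS).
\]
The coefficient of $t_{i_1}\cdots t_{i_d}$ in $K^d\phi$ is $d!\,\partial_{x_{i_1}}\cdots\partial_{x_{i_d}}\phi[x,x_{i_1},\ldots,x_{i_d}]$. This gives $\Omega_\emptyset$, $\Omega_{\{i\}}$ and $\Omega_{\{i,j,h\}}$ at once. The second brace contributes $\partial_z\partial_w$ of
\[
2S\,S[x,z,w]+\frac{S(2S-S_z-S_w)}{d_x}+\frac{S_z(S_z-S_w)}{d_z}+\frac{S_w(S_w-S_z)}{d_w}+2(S^2)[x,z,w].
\]
This is the stated $\Omega_{\{i,j\}}$, because $\phi[x,z,w]=\phi(x)/d_x+\phi(z)/d_z+\phi(w)/d_w$ and $1/d_x+1/d_z+1/d_w=0$.
\end{proof}

\section{Discussion on the $W_n^l$}\label{s6}
We finish by checking that the loop equations can be solved order by order in \eqref{expansion}.

\begin{corollary}
For $\mathcal J_1$ and $\mathcal H_1$, respectively, the spectral curves are
\[
x(W_1^0)^3+xW_1^0-1=0\qquad\text{and}\qquad x^2(W_1^0)^4-xW_1^0+1=0 .
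\]
For $(n,l)\ne(1,0)$, the loop equations express $W_n^l$ through the $W_{n'}^{l'}$ with $n'+l'<n+l$.
\end{corollary}
\begin{proof}
Put $\omega=4-\eta$. A term of $\Omega$ with a factor $N^s$ and $q$ factors $R$ has $s+q\le\omega$. Equality holds only in $xR^3+N^2xR-N^3$, respectively $x^2R^4-N^3xR+N^4$. Insert \eqref{expansion} into the second equation of \eqref{UW} and take the coefficient of $N^{\omega+1-n-l}$. For $(n,l)=(1,0)$, this gives the spectral curves. In general, a partition $\mu$ in \eqref{rule} contributes products of factors $W_{n_b}^{l_b}$ with
\[
\sum_{b\in\mu}(n_b-1+l_b)=n-1+l-(\omega-s-\#\mu)\le n-1+l .
\]
A factor can have $n_b+l_b=n+l$ only if $\#\mu=q=\omega-s$ and all other factors are $W_1^0$. That factor is then $W_n^l$. Its total coefficient is $3x(W_1^0)^2+x$, respectively $4x^2(W_1^0)^3-x$, which is invertible because $W_1^0=x^{-1}+\cdots$.
\end{proof}

\appendix
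\section{Comparison with the expressions of Dartois and Rahman}\label{appA}
Each term in \cite[Props.~6 and 9]{DR26} has the form $\big\langle\Omega^*_I\prod_{j\in I^c}R(x_j)\big\rangle$. We verify that $\Omega^*_I=\Omega_I$ in every case. The connected equations of \cite{DR26} arise from $\Omega_I^*$ by the replacement \eqref{rule}, so they agree with ours as well. (In \cite[Prop.~10]{DR26}, the derivative of $\overline A_i$ is to be read as $\partial/\partial x_i$.)

\subsection*{The antisymmetrised case}
The terms $\Omega_\emptyset^*$ and $\Omega_\emptyset$ are identical. Next,
\[
\Omega^*_{\{i\}}=2\partial_z\frac{z^2(2R^2-R_z^2)-xzRR_z+zR_z-z^2R/x}{x^2-z^2}.
\]
This fraction exceeds ours by $R/x-2R^2$, which is independent of $z$. The term $\Omega^*_{\{i,j\}}$ is our expression with the three numerators replaced by $z^2w^2R/x$, $w^2S_z$ and $z^2S_w$. This adds $g(z)+g(w)$ inside the braces, where
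\[
g(z)=\frac{2xS_z-(x^2+z^2)R}{2x(x^2-z^2)},
\]
and $\partial_z\partial_w$ annihilates this sum.

\subsection*{The Hermitised case}
In $\Omega_\emptyset$, we have $SS''=R(x^2\partial_x^2+2x\partial_x)R$ and $x(xR^2)''=(x^2\partial_x^2+2x\partial_x)R^2$, which is the form used in \cite{DR26}.

The cubic part of $\Omega^*_{\{i\}}$ has $3xzR^3$ in place of $3x^2R^3$. This changes the fraction by $-3xR^3$, which is independent of $z$. The linear part of $\Omega^*_{\{i\}}$ is
\[
\partial_z\Big(\frac{3x}2\partial_x^2+\partial_x+z\partial_x\partial_z+\frac z{2x}\partial_z^2z\Big)\frac{zR-xR_z}{x-z},\qquad\text{where}\quad\frac{zR-xR_z}{x-z}=-\sum_{\substack{a,b\ge0\\a+b\ge1}}\frac{p_{a+b-1}}{x^az^b}.
\]
The coefficient of $b\,p_{a+b-1}x^{-a-1}z^{-b-1}$ in it is $\frac32a(a+1)-a+ab+\frac12b(b-1)$. In our linear part, the coefficient is $a(a+1)+\frac12(a+b-1)(a+b)$. These are equal.

The term $\Omega^*_{\{i,j\}}$ is $\partial_z\partial_w$ of
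\[
\frac{2R(zR_w-wR_z)}{z-w}+zw\left\{\frac{6R^2+R_zR_w-3RR_z-3RR_w}{d_x}+\frac{3R_z^2-2RR_w}{d_z}+\frac{3R_w^2-2RR_z}{d_w}\right\}.
\]
Comparing the coefficient of each monomial in $R,R_z,R_w$ shows that this exceeds our brace by $g(z)+g(w)$, where now
\[
g(z)=\frac{(2x+z)RR_z+3zR_z^2-3(x+z)R^2}{x-z}.
\]

Finally, $\Omega^*_{\{i,j,h\}}=6\,\partial_z\partial_w\partial_\zeta\big\{zw\zeta\,(R/x)[x,z,w,\zeta]\big\}$. The identity
\[
z\,\phi[x,z,w,\zeta]=(x\phi)[x,z,w,\zeta]-\phi[x,w,\zeta]
\]
shows that, under $\partial_z$, a factor $z$ outside the divided difference may be replaced by a factor $x$ inside it. Doing this for $z$, $w$ and $\zeta$ turns $R/x$ into $x^2R=xS$, as required.

\end{document}
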